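\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Witt}{\mathrm{W}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\cat}{\hat{\mathcal{C}}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\balpha}{\overline{\alpha}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct computation of the deformation ring $W[[t]]/(p^nt,t^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
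Bleher, Chinburg and de Smit proved that $W[[t]]/(p^nt,t^2)$ is the universal deformation ring of a representation of a finite group, for every complete Noetherian local ring $W$ of residue characteristic $p>0$ and every $n\ge1$, and that it is not a complete intersection unless $p^nW=0$. We give a short proof, in which all deformations are read off from one average and four relations among $2\times2$ matrices. The argument is the same for all $p$, $n$ and $W$. It uses no cohomology, no existence theorem for deformation rings and no base change. Independently of this, we shorten the proof of their theorem on the corresponding `inverse inverse problem'.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a complete Noetherian local commutative ring $W$ whose residue field $k$ has characteristic $p>0$. If $V$ is a finite dimensional representation of a finite or profinite group $\Gamma$ over $k$, we write $R_W(\Gamma,V)$ for its universal deformation ring when this exists; see \S\ref{s:def}. In \cite{BCdS}, Bleher, Chinburg and de Smit studied the following inverse and ``inverse inverse'' problems.

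\begin{question}
Given a $W$-algebra $R$, is there a pair $(\Gamma,V)$ with $R_W(\Gamma,V)\cong R$? If so, which pairs have this property?
\end{question}

Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Thm.~1.1]{BCdS}}]
\label{thm:main}
Let $n\ge1$. There are a finite group $\Gamma$ and a representation $V$ of $\Gamma$ over $k$, with $\End_{k\Gamma}(V)=k$, such that
$$R_W(\Gamma,V)\cong W[[t]]/(p^nt,t^2)$$
as $W$-algebras. This ring is not a complete intersection unless $p^nW=0$.
\end{thm}

Theorem \ref{thm:main} shows in every characteristic that universal deformation rings need not be complete intersections, which answers a question of M.~Flach. The first example, with $p=2$ and $n=1$, is due to Bleher and Chinburg \cite{BC}, and Byszewski \cite{By} treated it by more elementary means. The general statement first appeared in \cite{BCdS0}. Later, Dorobisz \cite{Do} and Eardley and Manoharmayum \cite{EM} showed that every complete Noetherian local ring $R$ with finite residue field is a universal deformation ring for a group $\mathrm{SL}_d(R)$. That group is infinite whenever $R$ is, so their result does not contain Theorem \ref{thm:main}. Finiteness of $\Gamma$ is a real restriction: the ring $\Z_p[[t]]/(t^2)$ occurs for no finite group \cite{Do2}. The theses \cite{Ra,Do3} contain further work on the inverse problem. We have not had access to the full texts of \cite{By,Ra,Do3}.

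The proofs of Theorem \ref{thm:main} known to us, those of \cite{BCdS0,BCdS}, start from the existence of a universal ring over $\Z_p$. They compute its tangent space using group cohomology and the structure of $\End(V)$ as a projective module, map the ring onto $\Z_p[[t]]/(p^nt,t^2)$, and show that this map is injective. A base change theorem is then proved in order to pass to $W$. We instead verify the universal property directly over $W$. The group is generated by a subgroup $G$ and one more element $u$. After averaging, any lift is the standard one on $G$. Since $u$ commutes with a non-scalar element of $G$, its image involves only two unknowns. Three more relations eliminate one of these and impose the equations $t^2=p^nt=0$ on the other.

The pair $(\Gamma,V)$ is that of \cite[Thm.~4.1]{BCdS}. The idea of getting $t^2=0$ from a commutation relation, and then $p^nt=0$ from the order of an element, is also taken from \cite{BCdS}. Normalizing a lift on a complement to the residual kernel is the method of Boston \cite{Bo} for residual images of order prime to $p$. We use the weighted average familiar from Higman's criterion \cite{Hi}, which works for $p=2$ as well. Defining $\Gamma$ as a group of matrices over the ring to be realized is a device also used in \cite{Sp,Do,EM}.

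The paper is arranged as follows.

In \S\ref{s:def} we fix the definitions.

In \S\ref{s:inverse} we give the whole proof of Theorem \ref{thm:main}.

In \S\ref{s:invinv} we turn to the second result of \cite{BCdS}, which classifies a family of pairs $(\Gamma,V)$ with this deformation ring. It is no longer needed for Theorem \ref{thm:main}. We show that both of its implications follow from a single calculation.

\section{Deformation rings}
\label{s:def}

Write $\cat$ for the category of complete Noetherian local commutative $W$-algebras $A$ with residue field $k$, and $\gm_A$ for the maximal ideal of $A$. Every such $A$ is canonically a $\Z_p$-algebra, because it is complete and $p\in\gm_A$.

Let $V=k^d$ be given by a continuous homomorphism $\brho\colon\Gamma\to\GL_d(k)$. A \emph{lift} over $A$ is a continuous homomorphism $\Gamma\to\GL_d(A)$ that reduces to $\brho$. Two lifts are \emph{strictly equivalent} if they are conjugate by a matrix congruent to $1$ modulo $\gm_A$. The equivalence classes are the \emph{deformations} of $V$ over $A$, and they form a set $\Def_V(A)$. A lift $\rho$ over $R\in\cat$ is \emph{universal} if
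$$\Hom_{\cat}(R,A)\to\Def_V(A),\qquad f\mapsto[f\circ\rho],$$
is bijective for every $A\in\cat$. In that case $R$ is the \emph{universal deformation ring} $R_W(\Gamma,V)$.

\section{The inverse problem for $R=W[[t]]/(p^nt,t^2)$}
\label{s:inverse}

Let $\OO$ be the ring of integers of the unramified quadratic extension of $\mathbb{Q}_p$, and let $\sigma$ be its non-trivial automorphism. Put $N=p^2-1$, and let $\mu=\langle\zeta\rangle\subset\OO^*$ be the group of $N$-th roots of unity. Reduction maps $\mu$ isomorphically onto $\F_{p^2}^{\,*}$, and $\sigma(z)=z^p$ for $z\in\mu$. Lifting a normal basis of $\F_{p^2}/\F_p$, choose $\theta\in\OO$ such that $\theta,\sigma(\theta)$ is a $\Z_p$-basis of $\OO$. This basis identifies $\End_{\Z_p}(\OO)$ with $\M_2(\Z_p)$. We regard $\OO$, acting by multiplication, as a subring of $\M_2(\Z_p)$. Thus we have matrices
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad
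\sigma_z:=z\sigma z^{-1}=z^{1-p}\sigma\quad(z\in\mu),$$
and a subgroup $G=\mu\cup\mu\sigma$ of $\GL_2(\Z_p)$ of order $2N$. A matrix over $\Z_p$ and its image over a $\Z_p$-algebra are denoted by the same letter.

\begin{lemma}
\label{lem:matrices}
The following hold in $\M_2(\Z_p)$:
\begin{enumerate}
\item[(a)] $c=\sum_{g\in G}g\theta g^{-1}$ is a scalar in $\Z_p^*$;
\item[(b)] $\sum_{z\in\mu}\sigma_z=0$;
\item[(c)] $\sigma_\zeta\sigma-\sigma\sigma_\zeta$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c=N(\theta+\sigma(\theta))\in\Z_p$, and this is non-zero modulo $p$ because $\theta,\sigma(\theta)$ is a basis. The element $\omega=\zeta^{1-p}$ has order $p+1>2$. Hence $z\mapsto z^{1-p}$ is a non-trivial character of $\mu$, which gives (b). Finally, $\sigma_\zeta\sigma-\sigma\sigma_\zeta=\omega-\omega^{-1}$ is a unit of $\OO$, since $\omega$ and $\omega^{-1}$ are distinct elements of $\mu$.
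\end{proof}

Let $R_0=\Z_p[t]/(p^nt,t^2)$, and define
$$u=1+t\sigma,\qquad \Gamma=\langle G,u\rangle\subset\GL_2(R_0).$$
Setting $t=0$ maps $\Gamma$ onto $G$, with kernel inside the finite group $1+t\M_2(R_0)$. So $\Gamma$ is finite. Put $u_z=zuz^{-1}=1+t\sigma_z$ for $z\in\mu$. From $t^2=p^nt=0$ and Lemma \ref{lem:matrices}(b) we get four relations in $\Gamma$:
\begin{equation}
\label{eq:relations}
u\sigma=\sigma u,\qquad u_\zeta u=uu_\zeta,\qquad \prod_{z\in\mu}u_z=1,\qquad u^{p^n}=1.
\end{equation}
Let $V=k^2$, with $\Gamma$ acting through $R_0\to\F_p\subset k$.

\begin{thm}
\label{thm:explicit}
We have $\End_{k\Gamma}(V)=k$, and the natural lift $\rho\colon\Gamma\to\GL_2(R)$ over $R=W[[t]]/(p^nt,t^2)$ is universal.
\end{thm}

\begin{proof}
Let $A\in\cat$. Morphisms $R\to A$ correspond, by $t\mapsto b$, to elements $b\in A$ with $b^2=p^nb=0$. The lift $\rho_b$ induced by such a morphism is given on generators by
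$$\rho_b(g)=g\quad(g\in G),\qquad \rho_b(u)=1+b\sigma.$$
We have to show that every lift $\tau$ over $A$ is strictly equivalent to $\rho_b$ for exactly one $b$.

\emph{Uniqueness.} The matrices in $\M_2(A)$ that commute with $\sigma$ are those of the form $x+y\sigma$ with $x,y\in A$. By Lemma \ref{lem:matrices}(c), such a matrix commutes with $\sigma_\zeta$ only if $y=0$. So the centralizer of $G$ consists of the scalars. For $A=k$ this gives $\End_{k\Gamma}(V)=k$. In general, a matrix conjugating $\rho_b$ to $\rho_{b'}$ centralizes $G$, so it is scalar and $b=b'$.

\emph{Existence.} By Lemma \ref{lem:matrices}(a), the matrix
$$C=c^{-1}\sum_{g\in G}\tau(g)\,\theta\,g^{-1}$$
is congruent to $1$ modulo $\gm_A$. Reindexing the sum shows that $\tau(h)C=Ch$ for $h\in G$. Replacing $\tau$ by $C^{-1}\tau C$, we may therefore assume that $\tau(g)=g$ for all $g\in G$. Now apply $\tau$ to the relations \eqref{eq:relations} in turn.
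\begin{enumerate}
\item The first gives $\tau(u)=a+b\sigma$ with $a,b\in A$. Here $a\equiv1\bmod\gm_A$, since $u$ acts trivially on $V$. Conjugating by $z\in\mu$, we get $\tau(u_z)=a+b\sigma_z$.
\item The second gives $b^2(\sigma_\zeta\sigma-\sigma\sigma_\zeta)=0$. Hence $b^2=0$ by Lemma \ref{lem:matrices}(c).
\item The third, together with $b^2=0$ and Lemma \ref{lem:matrices}(b), gives
$$1=\prod_{z\in\mu}(a+b\sigma_z)=a^N+a^{N-1}b\sum_{z\in\mu}\sigma_z=a^N.$$
Since $1+a+\dots+a^{N-1}\equiv N\bmod\gm_A$ is a unit, it follows that $a=1$.
\item The fourth gives $1=(1+b\sigma)^{p^n}=1+p^nb\sigma$. Hence $p^nb=0$.
\end{enumerate}
Thus $\rho_b$ is defined. It agrees with $\tau$ on $G$ and on $u$, so $\tau=\rho_b$.
\end{proof}

\medbreak
\noindent\textbf{Completion of the proof of Theorem \ref{thm:main}.}
Suppose that $R$ is a complete intersection. We must show that $p^nW=0$. By Cohen's structure theorem, $W=S/I$ for a complete regular local ring $S$. Then $R=S[[t]]/J$ with $J=(I,p^nt,t^2)$. An ideal of a regular local ring whose quotient is a complete intersection is generated by a regular sequence \cite[Thm.~21.2]{Mat}, so $J/J^2$ is a free $R$-module \cite[Thm.~16.2]{Mat}.

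Let $\mathfrak n$ be the maximal ideal of $S[[t]]$. The image of $\mathfrak nJ$ in $k[[t]]$ is $(t^3)$, so $t^2\notin\mathfrak nJ$. Hence $t^2$ belongs to a basis of $J/J^2$, and there is an $R$-linear map $\varphi\colon J/J^2\to R$ with $\varphi(t^2)=1$. Then
$$p^n=\varphi(p^nt^2)=t\,\varphi(p^nt)\in tR,$$
so $p^n=0$ in $R/tR=W$. \qed

\begin{rem}
Since $1$ and $\zeta^{1-p}$ span $\OO$ over $\Z_p$, the $u_z$ generate the group $1+t\OO\sigma\cong(\Z/p^n)^2$. So $\Gamma$ is the semidirect product of this group with $G\cong\F_{p^2}^{\,*}\rtimes\mathrm{Gal}(\F_{p^2}/\F_p)$, as in \cite[Thm.~4.1]{BCdS}. The proof above needs neither this description nor a presentation of $\Gamma$.
\end{rem}

\section{The inverse inverse problem for $R=\Witt(k)[[t]]/(p^nt,t^2)$}
\label{s:invinv}

This section is independent of \S\ref{s:inverse}. Suppose that $k$ is perfect and that $W=\Witt(k)$ is its ring of Witt vectors. Put $q=p^n$, $J=(qt,t^2)\subset W[[t]]$ and $R=W[[t]]/J$.

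Let $\Gamma$ be a profinite group each of whose open subgroups has only finitely many continuous homomorphisms to $\Z/p$. Let $V=k^d$ be a continuous representation with $\End_{k\Gamma}(V)=k$, kernel $K$ and image $G$, and assume that $V$ is a projective $kG$-module. Then $V$ lifts to a projective $WG$-module \cite[\S14.4, Prop.~42]{Se}, given by $\rho_W\colon\Gamma\to G\to\GL_d(W)$, say. Let $\Gamma$ act by conjugation on $M_W=\M_d(W)$ and on $M=\M_d(k)$. A bar denotes reduction modulo $p$.

Here we do use the basic theory \cite{Ma1,Ma2,dSL}. The ring $R_W(\Gamma,V)$ exists in $\cat$, and its tangent space is $\Def_V(k[\epsilon])=H^1(\Gamma,M)$. If $A'\to A$ is a surjection in $\cat$ with kernel isomorphic to $k$, then a lift over $A$ comes from one over $A'$ if and only if an obstruction class in $H^2(\Gamma,M)$ vanishes. This class is compatible with restriction to subgroups.

\begin{thm}[{\cite[Thms.~1.2 and 3.1]{BCdS}}]
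\label{thm:class}
The following are equivalent.
\begin{enumerate}
\item[(i)] We have $R_W(\Gamma,V)\cong R$, and the universal lift is faithful.
\item[(ii)] Both of the following hold:
\begin{enumerate}
\item[(a)] $\dim_k\Hom^{\mathrm{cont}}(K,M)^G=1$;
\item[(b)] some continuous injective equivariant homomorphism $\alpha\colon K\to M_W/qM_W$ has the following property:
\begin{itemize}
\item[$(*)$] either two matrices in $\balpha(K)$ fail to commute, or $q=2$ and no $a\in k$ satisfies $\balpha(g)^2=a\,\balpha(g)$ for all $g\in K$.
\end{itemize}
\end{enumerate}
\end{enumerate}
When they hold, $K$ is abelian and $\Gamma$ is finite.
\end{thm}

As in \cite{BCdS0,BCdS}, we test universality on small extensions of $R$ and restrict the obstruction to $K$. The saving comes from handling all small extensions at once, and from using a transfer in place of the spectral sequence.

\begin{lemma}
\label{lem:res}
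For $L=M_W/p^\ell M_W$ with $\ell\ge1$, and all $i\ge0$, the restriction map $H^i(\Gamma,L)\to H^i(K,L)^G$ is bijective.
\end{lemma}

\begin{proof}
Since $\rho_W$ defines a projective $WG$-module, Higman's criterion \cite{Hi} gives $e\in M_W$ with $\sum_{g\in G}geg^{-1}=1$. View $e$ in $H^0(K,L)$, so that $\cores(e)=1$. Put $T(y)=\cores(e\cup y)$, the cup product being induced by multiplication in $L$. The projection formula gives $T(\res x)=\cores(e)\cup x=x$. If $y$ is $G$-invariant, then $\res T(y)=\sum_{g\in G}(geg^{-1})\cup y=y$.
\end{proof}

The lifts over $R$ that reduce to $\rho_W$ modulo $t$ are the maps
\begin{equation}
\label{eq:lift}
\rho(g)=(1+t\beta(g))\rho_W(g),
\end{equation}
where $\beta\colon\Gamma\to M_W/qM_W$ is a continuous $1$-cocycle. By Lemma \ref{lem:res}, the restrictions $\alpha=\beta|_K$ are exactly the continuous equivariant homomorphisms $K\to M_W/qM_W$. The lemma also identifies $\Def_V(k[\epsilon])$ with $\Hom^{\mathrm{cont}}(K,M)^G$, and the deformation obtained from $\rho$ by $t\mapsto\epsilon$ corresponds to $\balpha$. The lift $\rho$ is faithful if and only if $\alpha$ is injective. In that case $K$ is a finite abelian $p$-group, since $K$ is compact and $M_W/qM_W$ is discrete.

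\begin{lemma}
\label{lem:univ}
Assume {\rm(ii)(a)}, and let $\rho$ be as in \eqref{eq:lift} with $\alpha$ injective and $\balpha\ne0$. Then $\rho$ is universal if and only if $(*)$ holds.
\end{lemma}

\begin{proof}
Consider the rings $R'=W[[t]]/J'$ with $J'\subset J$ and $J/J'\cong k$. We claim that $\rho$ is universal if and only if it lifts to none of them. The morphism $R_W(\Gamma,V)\to R$ classifying $\rho$ is bijective on tangent spaces, by (ii)(a) and because $\balpha\neq0$. So it is surjective, and a preimage of $t$ gives a presentation $R_W(\Gamma,V)=W[[t]]/J_0$ with $J_0\subset J$. If $J_0\ne J$, then $J_0$ lies in some $J'$, and a conjugate of the universal lift gives a lift of $\rho$ to $R'$. Conversely, if $\rho$ is universal and lifts to some $R'$, then $R'\to R$ has a section. The section is bijective on tangent spaces, hence surjective, which contradicts $J'\neq J$. This proves the claim.

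Fix $R'$ and a generator $\eta$ of $J/J'$. In $R'$ we have
$$p\eta=t\eta=0,\qquad qt=\lambda\eta,\qquad t^2=\nu\eta$$
for a non-zero pair $(\lambda,\nu)\in k^2$. Every non-zero pair occurs, because $qt,t^2$ is a basis of $J/(p,t)J$. By Lemma \ref{lem:res} with $i=2$, the map $\rho$ lifts to $R'$ if and only if $\rho|_K$ does.

For $g\in K$ choose $X_g\in M_W$ lifting $\alpha(g)$, and put $\hat g=1+tX_g\in\GL_d(R')$. The other preimages of $\rho(g)$ differ from $\hat g$ by elements of $1+\eta M$. These have order dividing $p$ and commute with every matrix congruent to $1$ modulo $\gm_{R'}$. As $K$ is a product of cyclic $p$-groups, $\rho|_K$ therefore lifts if and only if the $\hat g$ commute and $\hat g^{\,r}=1$ whenever $g$ has order $r>1$. For such $g$ write $rX_g=qZ_g$. Then $\overline Z_g\ne0$, since $\alpha(g)$ has order exactly $r$. Expanding the products with $t^3=0$, the two conditions become
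\begin{equation}
\label{eq:obstruction}
\nu\bigl(\balpha(g)\balpha(h)-\balpha(h)\balpha(g)\bigr)=0,\qquad
\lambda\overline Z_g+\nu\binom r2\balpha(g)^2=0
\end{equation}
for all non-trivial $g,h\in K$.

If $q>2$, then $\binom r2\balpha(g)^2=0$. Indeed, $p$ divides $\binom r2$ unless $r=2$, and $r=2<q$ forces $\balpha(g)=0$. So \eqref{eq:obstruction} says that $\lambda=0$ and that the matrices in $\balpha(K)$ commute. If $q=2$, then $r=2$ and $\overline Z_g=\balpha(g)$. So \eqref{eq:obstruction} says that $\nu\ne0$, that these matrices commute, and that $\balpha(g)^2=(\lambda/\nu)\balpha(g)$ for all $g$. In both cases \eqref{eq:obstruction} has a non-zero solution $(\lambda,\nu)$ exactly when $(*)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume (ii), and choose a lift \eqref{eq:lift} with the given $\alpha$. It is faithful. Since $(*)$ implies $\balpha\ne0$, it is universal by Lemma \ref{lem:univ}.

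Assume (i), and let $\rho$ be a universal lift over $R$. There is only one morphism $R\to W$, so $V$ has only one deformation over $W$. After conjugation, $\rho$ thus has the form \eqref{eq:lift}, with $\alpha$ injective. By universality, $\balpha$ is a basis of $\Hom^{\mathrm{cont}}(K,M)^G$. This gives (ii)(a), and Lemma \ref{lem:univ} gives (ii)(b).

We have already seen that the injectivity of $\alpha$ makes $K$ finite and abelian, so $\Gamma$ is finite.
\end{proof}

\end{document}
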